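# The Burden of Proof without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kattwinkel and Preusser (2025) study a principal and an agent who divide a privately known surplus and can each acquire costly evidence. Under three assumptions on costs and funds, they show that tight mechanisms sort types into five intervals and audit higher types less. I characterize tight mechanisms without these assumptions and prove the five-interval theorem under weaker ones. I then determine exactly which costs of the agent deliver its conclusions in every economy. Audits always decrease if and only if the agent's log marginal cost is concave in the log-odds of success. A second exact condition governs the continuity of the agent's effort. Both conditions remain necessary for optimal mechanisms.

## 1 Introduction

A tax authority that doubts a declaration can audit it, or it can reward the taxpayer for documenting it. When it can do both, should a larger declaration always be audited less often? How does the taxpayer's share of the work vary with wealth?

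Kattwinkel and Preusser (2025), henceforth KP, answer these questions for *tight* mechanisms: those that cannot be changed so as to raise both the profit from every type and every type's loss from lying. Their main result, Theorem 1, says that a tight mechanism with random audits divides the types into five intervals. The audit probability decreases, while the agent's effort falls and rises in turn.

The theorem rests on three assumptions. One rules out corner solutions, one requires the principal's funds to be large relative to the curvature of costs, and one makes the expected bonus for evidence convex. KP leave open the characterization without them, and mention that audits might then jump upward. This paper gives three results.

First, I characterize tight mechanisms with none of the assumptions (Theorem 1). Away from corners, types fall into three consecutive blocks, in which the agent's effort is too low, efficient, and too high.

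Second, I prove the five-interval theorem under strictly weaker conditions (Theorem 2 and Corollary 1). For power costs, KP's curvature assumption can be deleted. Scarce funds truncate the agent's effort but do not disturb the monotonicity of audits.

Third, I show how far such a theorem can go (Theorem 3). Let $\varepsilon(a)$ be the elasticity of the agent's marginal cost $c_A'$ at effort $a$. Then:

- audits decrease in every economy if and only if $(1-a)\varepsilon(a)$ is decreasing;
- the agent's effort is continuous in every economy, among types with a positive information rent, if and only if $ac_A'(a)$ is strictly convex and $(1-a)^2\varepsilon(a)$ is decreasing.

Optimality does not relax either condition. Nor can KP's curvature assumption simply be dropped while keeping their other two: for one pair of costs, audits then fail to decrease in every optimal mechanism, for every positive density of types (Proposition 1).

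The starting point is KP's reduction to one problem per type. Two observations weaken their assumptions. A type who receives the largest possible reward after an audit is audited with probability below one half, and only much richer types are tempted to imitate that type. Moreover, curvature matters only where a first-order condition holds, and that condition itself bounds the price of auditing. For necessity, I show that a failure under a linear loss function can be made optimal.

Section 2 describes the model. Section 3 treats tight mechanisms, and Section 4 treats necessity and optimal mechanisms. Sections 5 and 6 discuss scope and earlier work. All proofs are in the appendix.

## 2 Model

### 2.1 Set-up

The model is KP's. The agent privately knows a surplus $x\in[\underline x,\bar x]$, where $0\le\underline x<\bar x$. The principal has funds $\tau>0$. The agent advances a payment $y\le x$ and then covertly chooses a probability $e_A$ of obtaining proof of $x$, at cost $c_A(e_A)$. If the agent presents no proof, the principal obtains it with a committed probability $e_P$, at cost $c_P(e_P)$. An agent shown to have concealed surplus forfeits $x$. Otherwise, the principal keeps $y$ and refunds $r_A$, $r_P$ or $r_\emptyset$, according to whether the agent, the principal or nobody supplied proof.

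Both costs are continuously differentiable and strictly convex on $[0,1]$, with value and derivative zero at zero. The cost $c_A$ is thrice differentiable on $(0,1]$, with $c_A''>0$ on $(0,1)$ and $ac_A''(a)\to0$ as $a\to0$. (KP take both costs to be thrice differentiable, and their Assumption 2 presupposes $c_A''>0$.) An *economy* is a list $(c_A,c_P,\tau,\underline x,\bar x)$. Monotonicity is weak unless called strict.

### 2.2 Incentives and profit

For each $y\in[\underline x,\bar x]$, the principal specifies $e_A,e_P\in[0,1]$ and $r_A,r_P,r_\emptyset\in[0,y+\tau]$. Write
$$R=e_Pr_P+(1-e_P)r_\emptyset,\qquad w(a)=ac_A'(a),\qquad u_A(a)=w(a)-c_A(a).$$
As in KP, obedience takes the form
$$c_A'(e_A)=r_A-R. \tag{1}$$
A truthful type $y$ then receives the *evidence rent* $u_A(e_A)$. Utility and profit are
$$U(y)=R+u_A(e_A),\qquad \Pi(y)=y-R-w(e_A)-(1-e_A)c_P(e_P).$$
The *loss function* of a specification $m$ is
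$$\lambda_m(x)=\inf_{y\in[\underline x,x]}\big\{e_P(y)x+(1-e_P(y))(y-r_\emptyset(y))\big\}.$$
Call $m$ a *mechanism* if (1) holds and $U(x)\ge x-\lambda_m(x)$ for all $x$.

A mechanism $m$ is *tight* if no mechanism $m'$ has $(\Pi_{m'},\lambda_{m'})\ge(\Pi_m,\lambda_m)$ pointwise, with a strict inequality somewhere. It has *random audits* if $0<e_P<1$ at some type. It is *optimal* for a type distribution $F$ if it maximizes $\int\Pi\,dF$. The *efficient effort* $e_A^{\rm eff}(y)$ minimizes $c_A(a)+(1-a)c_P(e_P(y))$.

### 2.3 Assumptions

Define
$$B(a)=(1-a)\frac{u_A''(a)}{c_A''(a)}-a,\qquad \varepsilon(a)=\frac{ac_A''(a)}{c_A'(a)},\qquad \bar\theta=\max_{0\le p\le1/2}\frac{(1-2p)^2c_P'(p)}{\underline x+\tau}.$$
KP assume:

- **(KP1)** $\tau\ge c_A'(1)>c_P(1)$.
- **(KP2)** $\underline x+\tau>c_P'(1)\max_aB(a)$.
- **(KP3)** $w$ is strictly convex.

I maintain none of these. Some results use the following conditions.

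- **(W)** If $a<a'$ and $w'(a')\le c_P(1)$, then $w'(a)<w'(a')$.
- **(M)** $B(a)\le\max\{1/\bar\theta,\ (1-a)\varepsilon(a)\}$ for all $a\in(0,1)$.
- **(C)** $B(a)-a\le\max\{1/\bar\theta,\ (1-a)\varepsilon(a)\}$ for all $a\in(0,1)$.

Clearly (KP3) implies (W), and (M) implies (C). Also, (KP2) implies (M), because $\bar\theta\le c_P'(1)/(\underline x+\tau)$. For quadratic $c_P$, $\bar\theta$ is only $2/27$ of this bound.

The second term in the maximum involves only $c_A$. Differentiation gives
$$\big[(1-a)\varepsilon\big]'=\frac{c_A''}{c_A'}\big[B-(1-a)\varepsilon\big],\qquad \big[(1-a)^2\varepsilon\big]'=(1-a)\frac{c_A''}{c_A'}\big[B-a-(1-a)\varepsilon\big]. \tag{2}$$
Thus (M) holds in every economy if $(1-a)\varepsilon$ is decreasing, and (C) does if $(1-a)^2\varepsilon$ is decreasing.

## 3 Tight mechanisms

### 3.1 The problem at one type

Let $\Lambda$ be the set of increasing concave functions $\lambda$ on $[\underline x,\bar x]$ with $\lambda(\underline x)=\underline x$ and $\lambda(x)\le x$. Fix $\lambda\in\Lambda$, and let $I(y)=y-\lambda(y)$ be the *information rent*. KP's problem at type $y$ is to maximize $\Pi(y)$ subject to (1), to $U(y)\ge I(y)$, and to
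$$\lambda(x)\le e_Px+(1-e_P)(y-r_\emptyset)\quad\text{for all }x\ge y.$$
Denote its value by $V(y,\lambda)$ and its solution set by $T(y,\lambda)$. Write $m\in T(\lambda)$ if $m(y)\in T(y,\lambda)$ for all $y$. Every such $m$ is a mechanism with $\lambda_m\ge\lambda$.

The problem reduces to a choice of effort. Let
$$\alpha(y)=\min\{p\in[0,1]:\lambda(x)\le px+(1-p)y\text{ for all }x\},\qquad \beta(t)=\max_x\frac{[\lambda(x)-t]_+}{x+\tau}.$$
The least audit probability compatible with effort $a$ will be
$$P_y(a)=\max\{\alpha(y),\ \beta(\lambda(y)+u_A(a))\}.$$
The largest affordable effort will be
$$\bar a(y)=\max\{a\in[0,1]:c_A'(a)+[I(y)-u_A(a)]_+\le y+\tau\}.$$
The principal's total cost is
$$\Phi_y(a)=\max\{I(y),u_A(a)\}+c_A(a)+(1-a)c_P(P_y(a)).$$

**Lemma 1.** *It holds that $V(y,\lambda)=y-\min_{a\le\bar a(y)}\Phi_y(a)$, and the efforts occurring in $T(y,\lambda)$ are exactly the minimizers. A minimizer $a$ is implemented by (1) and*
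$$e_P=P_y(a),\qquad R=[I(y)-u_A(a)]_+,\qquad e_Pr_P=\min\{R,\ e_P(y+\tau)\}. \tag{3}$$
*If $a<1$, this implementation is the only optimal one, up to refunds that are never paid.*

If $a=1$, audits occur only off the path and can be raised for free. I always represent a tight mechanism by its version satisfying (3). By Theorem 1(1) below, this version is tight and has the same profit and loss function. Refunds that are never paid are set to $r_\emptyset=0$ and $r_P=y+\tau$.

Call $y$ a *corner type* if $e_A(y)=\bar a(y)$, that is, if $e_A(y)=1$ or $r_A(y)=y+\tau$.

### 3.2 The structure of all tight mechanisms

Let $\underline y$ be the largest type with $\lambda(y)=y$, and let $\bar y$ be the smallest maximizer of $\lambda$. Put
$$J(y)=I(y)-\alpha(y)(y+\tau).$$
This is the rent still owed when audits occur with probability $\alpha(y)$ and carry the largest reward. Following KP, classify the types in $[\underline y,\bar y)$ by their evidence rent.

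| Set | Evidence rent | Refunds |
|---|---|---|
| SuperLow | $u_A>I$ | $r_P=r_\emptyset=0$ |
| Low | $u_A=I$ | $r_P=r_\emptyset=0$ |
| Middle | $J<u_A<I$ | $0<r_P<y+\tau$, $r_\emptyset=0$ |
| High | $u_A=J$ | $r_P=y+\tau$, $r_\emptyset=0$ |
| SuperHigh | $u_A<J$ | $r_P=y+\tau$, $r_\emptyset>0$ |

**Theorem 1.** *Consider any economy.*

1. *A mechanism $m$ is tight if and only if $\lambda=\lambda_m$ lies in $\Lambda$, $m\in T(\lambda)$, and every member of $T(\lambda)$ has loss function $\lambda$.*

*Now let $m$ be tight with random audits. Then $\underline y<\bar y$, the five sets partition $[\underline y,\bar y)$ with refunds as in the table, and the following hold.*

2. *The audit probability is one below $\underline y$ and interior on $(\underline y,\bar y)$. Both efforts vanish on $[\bar y,\bar x]$. Profit is increasing, and $U=\max\{u_A(e_A),I\}$ is bounded away from zero.*
3. *There are thresholds $\underline y<y_2<y_3<\bar y$ such that every non-corner type $y<\bar y$ satisfies:*
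   - *if $y<y_2$, then $u_A\ge I$ and $e_A<e_A^{\rm eff}$;*
   - *if $y_2\le y\le y_3$, then $e_A=e_A^{\rm eff}$, and $y$ is in Middle unless it is an endpoint;*
   - *if $y>y_3$, then $u_A\le J$ and $e_A>e_A^{\rm eff}$.*
4. *On the first four sets, $e_P=\alpha$ is strictly decreasing. On High and SuperHigh,*
$$e_P\le\frac12\left(1-\sqrt{\frac{\underline x+\tau}{\bar x+\tau}}\right).$$
5. *If there are no corner types, each of the five sets contains an open interval. There are no corner types if $\underline x+\tau\ge c_A'(1)>c_P(1)$.*

The three blocks arise because the rent owed rises with the type, while the rent generated by efficient effort falls. The latter is first too large, then can be topped up through $r_P$, and finally falls short even with the largest $r_P$.

### 3.3 The five intervals

**Theorem 2.** *Let $m$ be tight with random audits, in any economy.*

1. *Under (M), $e_P$ is decreasing.*
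2. *Under (W) and (C), $\Phi_y$ has a unique minimizer $a^\circ(y)$ on $[0,1]$, and $e_A=\min\{a^\circ,\bar a\}$. Both efforts are continuous on $[\underline y,\bar x]$. There are thresholds $\underline y<y_1\le y_2<y_3\le y_4<\bar y$ such that $a^\circ$ is*
   - *constant on $[\underline x,\underline y)$;*
   - *decreasing on $[\underline y,y_1]$, $[y_2,y_3]$ and $[y_4,\bar y]$, strictly wherever it is below one;*
   - *strictly increasing on $[y_1,y_2]$ and $[y_3,y_4]$.*
3. *If, in addition to (W) and (C), there are no corner types, then $y_1<y_2$ and $y_3<y_4$. The five sets are, in order,*
$$[\underline y,y_1),\quad[y_1,y_2],\quad(y_2,y_3),\quad[y_3,y_4],\quad(y_4,\bar y).$$
*The refunds $r_P$ and $r_\emptyset$ are increasing. Utility is constant below $\underline y$, strictly decreasing on $[\underline y,y_1]$, and strictly increasing on $[y_1,\bar x]$.*

Together, Theorems 1 and 2 contain every assertion of KP's main theorem.

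**Corollary 1.** *KP's Theorem 1 holds with (KP1)–(KP3) replaced by (W), (M) and $\underline x+\tau\ge c_A'(1)>c_P(1)$. If (M) is weakened to (C), every assertion survives except possibly the monotonicity of $e_P$ on SuperHigh.*

Two endpoint conventions are involved. KP omit $\underline y$ from SuperLow when $e_P(\underline y)=1$. Also, the initial interval on which utility is constant must exclude $\underline y$, since effort can jump there.

**Why there are two conditions.** On SuperHigh, auditing and the evidence rent are two ways to deter lies. Higher types need less deterrence. Condition (M) ensures that the principal then uses less of both. Condition (C) ensures only that total cost has a single trough as one is exchanged for the other. This is easier to satisfy, because more effort lowers the audit probability, which in turn lowers the gain from further effort.

## 4 Optimal mechanisms and the necessity of the conditions

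Fix $c_A$. In the next theorem, "every economy" means every choice of $c_P,\tau,\underline x,\bar x$, and $F$ ranges over distributions with a continuous positive density.

**Theorem 3.**

1. *The following are equivalent.*
   - *(a) $(1-a)\varepsilon(a)$ is decreasing on $(0,1)$.*
   - *(b) In every economy, every tight mechanism has a decreasing $e_P$.*
   - *(c) In every economy and for every $F$, some optimal mechanism has a decreasing $e_P$.*
2. *The following are equivalent.*
   - *(a) $w$ is strictly convex, and $(1-a)^2\varepsilon(a)$ is decreasing on $(0,1)$.*
   - *(b) In every economy, every tight mechanism has $e_A$ continuous on $\{y:\lambda_m(y)<y\}$.*
   - *(c) In every economy and for every $F$, some optimal mechanism has $e_A$ continuous on $\{y:\lambda_m(y)<y\}$.*
3. *If $(1-a)^2\varepsilon(a)$ is not decreasing, then in some economy a tight mechanism has a SuperHigh type below a High type.*

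Consequently, all conclusions of Theorem 2 hold in every economy exactly when $w$ is strictly convex and $(1-a)\varepsilon(a)$ is decreasing. The latter expression is the derivative of $\log c_A'(a)$ with respect to $\log\frac{a}{1-a}$. This gives the concavity condition in the abstract.

**Power costs.** If $c_A(a)=a^n$ with $n>1$, then $\varepsilon=n-1$, and all the conditions hold.

**Exponential costs.** If $c_A(a)=e^{\gamma a}-\gamma a-1$, then $w$ is strictly convex and
$$(\log\varepsilon)'(a)=\gamma\left(\frac1{\gamma a}-\frac1{e^{\gamma a}-1}\right).$$
The bracket is below $1/2$ and tends to $1/2$ as $a\to0$. Hence audits always decrease if and only if $\gamma\le2$, and effort is always continuous if and only if $\gamma\le4$.

The counterexamples behind Theorem 3 have $\tau<c_A'(1)$. Ample funds do not remove the need for a curvature condition.

**Proposition 1.** *There are thrice continuously differentiable costs, satisfying (KP3) and $c_A'(1)>c_P(1)$, with the following property. For every $\tau\ge c_A'(1)$ and every type space, no tight mechanism with random audits has a decreasing $e_P$. If $F$ has full support and no atom at $\bar x$, then no optimal mechanism has a decreasing $e_P$.*

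## 5 Discussion

**Limited funds.** Under (W) and (C), funds enter through the increasing ceiling $\bar a$. Effort can therefore rise where it would otherwise fall. Audits still decrease under (M), since a rising evidence rent adds to deterrence.

**Scope.** Theorem 3 is exact for a given $c_A$ across all economies. For one fixed economy, (W), (M) and (C) are sufficient, and I do not claim that they are necessary. All results concern the mechanisms of Section 2, which KP call tax mechanisms. I make no claim about lotteries over effort recommendations.

## 6 Related literature

Costly verification of a privately known surplus goes back to Townsend (1979). Border and Sobel (1987) and Chander and Wilde (1998) obtain decreasing audit probabilities when only the principal verifies, and the latter also obtain concave tax schedules. Theorem 3 identifies when this monotonicity survives evidence acquisition by the agent.

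The closest work is KP. Tightness, the type-wise problem, the five sets, and the arguments for Lemmas 1 and 2 are theirs. I reprove the lemmas because the ceiling $\bar a$ is absent under their assumptions. Part 1 of Theorem 1 extends their Theorems 3 and 4, whose idea of propagating equality along binding constraints I also use. The exclusion of non-random audits in Proposition 1 follows the proof of their Theorem 5.

The comparative statics use increasing differences, as in Milgrom and Shannon (1994). Monotonicity of audits on SuperHigh is akin to normality of an input, for which Quah (2007) gives general conditions.

## 7 Concluding remarks

The progression from too little to too much evidence requires no regularity of costs. The finer five-interval pattern and the monotonicity of audits do require it, and the elasticity of the agent's marginal cost determines how much.

## A Proofs

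Write $c=c_A$, $k=c_P$, $u=u_A$ and $y^\circ=\lambda(\bar x)$. When a type $y$ and an effort $a$ are understood, $t=\lambda(y)+u(a)$. Note that
$$u'=ac'',\qquad w'=c'+u',\qquad w'(0)=0,\qquad ((1-a)u')'=c''B.$$
A *minimizer* at $y$ is a minimizer of $\Phi_y$ on $[0,\bar a(y)]$.

### A.1 Preparations

Every $\lambda\in\Lambda$ is 1-Lipschitz and strictly increasing up to $\bar y$. The function $I$ is convex, zero up to $\underline y$, and strictly increasing afterwards. The same monotonicity holds for $I(y)/(y+\tau)$. If $\underline y=\bar y$, then $\lambda(x)=\min\{x,\bar y\}$. Otherwise $\underline y<y^\circ<\bar y$.

We have $\alpha=1$ below $\underline y$ and $\alpha=0$ from $y^\circ$ on. In between,
$$\alpha(y)=\sup_{x>y}\left\{1-\frac{I(x)}{x-y}\right\}>0.$$
Where $I(y)>0$, the supremum is attained at a distance from $y$ that is locally bounded away from zero. There, $\alpha$ is below one, continuous in $(y,\lambda)$, and strictly decreasing in $y$ while positive. It is right-continuous at $\underline y$, being decreasing and lower semicontinuous.

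It follows that $J(y)/(y+\tau)$ is strictly increasing on $[\underline y,\bar x]$. So $J$ is strictly increasing there once it is nonnegative. Also $\beta(t)<1$ for $t\ge0$.

The inequality defining $\bar a$ is equivalent to the pair $c'(a)\le y+\tau$ and $c'(a)-u(a)\le\lambda(y)+\tau$. Both left sides increase strictly from zero. Hence $\bar a$ is positive, increasing in $y$, and continuous in $(y,\lambda)$. Any effort $a<1$ with $c'(a)<\tau$ lies strictly below it.

**Proof of Lemma 1.** Take a feasible choice with efforts $(a,p)$. Then $R\ge[I-u(a)]_+$, so $a\le\bar a(y)$. Put $\phi=(1-p)(y-r_\emptyset)$. From $r_\emptyset\ge0$, $r_P\le y+\tau$ and $U\ge I$,
$$\phi\le\phi^*:=\min\{(1-p)y,\ \lambda(y)+u(a)+p\tau\}. \tag{4}$$
Thus $\lambda(x)\le px+\phi^*$ for $x\ge y$. For $x<y$ this is automatic, since $\lambda(x)\le\min\{x,\lambda(y)\}$. The inequality for all $x$ says precisely that $p\ge P_y(a)$. So profit is at most $y-\Phi_y(a)$.

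Conversely, if $a\le\bar a(y)$, then (1) and (3) give feasible refunds with $\phi=\phi^*$, and they attain this bound. If $a<1$, attaining it determines $p$ and $R$. If also $0<p<1$, it forces $\phi=\phi^*$. Otherwise $\lambda(x)\le px+\phi^*$ would have uniform slack on $[y,\bar x]$, contradicting the minimality of $p$. ∎

The formula shows that $V$ is bounded and increasing in $y$. It is jointly upper semicontinuous in $(y,\lambda)$, with the uniform topology on $\Lambda$, because the constraints on $(y,\lambda,a,p)$ are closed. By Berge's theorem, the minimizer correspondence has a closed graph on $\{(y,\lambda):\lambda(y)<y\}$.

**Lemma 2.** *For every mechanism $m$ there is $\mu\in\Lambda$ with $\mu\ge\lambda_m$ and $V(\cdot,\mu)\ge\Pi_m$. Wherever the second inequality is an equality, $e_A(y)$ is a minimizer for $\mu$, and $e_P(y)=P_y(e_A(y))$ unless $e_A(y)=1$.*

*Proof.* Let $\lambda^+(x)=\max\{\underline x,\sup_{x'\le x}\lambda_m(x')\}$. Define $\mu=\inf_yL_y$, where
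$$L_y(x)=e_P(y)x+\min\{(1-e_P(y))y,\ \lambda^+(y)+u(e_A(y))+e_P(y)\tau\}.$$
Then $\mu$ is increasing and concave, and $\underline x\le\mu(x)\le L_x(x)\le x$. So $\mu\in\Lambda$.

For $x\ge y$, the derivation of (4) applies to $\lambda_m$ and gives $L_y(x)\ge\lambda_m(x)$. For $x<y$, the same inequality follows from $\lambda_m(x)\le\min\{x,\lambda^+(y)\}$. Hence $\mu\ge\lambda_m$, and so $\mu\ge\lambda^+$ by monotonicity.

Now $\mu\le L_y$ and $\lambda^+\le\mu$ imply $e_P(y)\ge P_y(e_A(y))$ for $\mu$. Also $R\ge[y-\mu(y)-u(e_A)]_+$, so $e_A(y)\le\bar a(y)$ for $\mu$. Both claims follow from Lemma 1. ∎

**Lemma 3.**

- *(a) If $u(a)\ge J(y)$, then $P_y(a)=\alpha(y)$.*
- *(b) If $u(a)\le J(y)$, then $P_y(a)=\beta(t)$ and $\beta(t)(y+\tau)\le I(y)-u(a)$. The inequality is strict if $u(a)<J(y)$.*
- *(c) Suppose $u(a)\le J(y)$ and $p=\beta(t)>0$. Let $z$ attain the maximum defining $\beta(t)$. Then $y<z\le\bar y$, $p<1/2$, and*
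$$(1-2p)^2(z+\tau)\ge\underline x+\tau+4(1-p)u(a). \tag{5}$$

*Proof.* Let $q=(I(y)-u(a))/(y+\tau)<1$. For every $p$,
$$t+p(x+\tau)=px+(1-p)y+(p-q)(y+\tau). \tag{6}$$
In (a), $q\le\alpha(y)$. Taking $p=\alpha(y)$ in (6) gives $\beta(t)\le\alpha(y)$.

In (b), $q\ge\alpha(y)$. Taking $p=q$ gives $\beta(t)\le q$, and then taking $p=\beta(t)$ gives $\beta(t)\ge\alpha(y)$. If $u(a)<J(y)$, then $q>\alpha(y)$ and $\lambda(y)<y$. So $\lambda(x)<qx+(1-q)y$ for every $x$, and $\beta(t)<q$.

In (c), $\lambda(z)=\lambda(y)+u(a)+p(z+\tau)$, so $z>y$. Since $\lambda$ is constant after $\bar y$, also $z\le\bar y$. Put
$$Y=y-\underline x,\qquad Z=z-\underline x,\qquad s=\frac{\lambda(z)-\underline x}{Z},\qquad A=u(a)+p(\underline x+\tau)>0.$$
Concavity gives $\lambda(y)\ge\underline x+sY$. Part (b) and the equation for $\lambda(z)$ therefore give
$$(1-s-p)Y\ge A,\qquad (s-p)Z\ge A+sY.$$
Both $1-s-p$ and $s-p$ are positive, and their sum is $1-2p$. Eliminating $Y$,
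$$Z\ge\frac{(1-p)A}{(s-p)(1-s-p)}\ge\frac{4(1-p)A}{(1-2p)^2}.$$
Adding $\underline x+\tau$ yields (5). ∎

Let $\psi=k\circ\beta$. This function is convex and decreasing, and it is positive exactly when $t<y^\circ$. Let $\theta_\pm=-\psi'_\pm$ denote minus its one-sided derivatives. Convexity gives $\theta_-(t')\le\theta_+(t)\le\theta_-(t)$ for $t<t'$.

Both derivatives vanish for $t\ge y^\circ$, since $k'(0)=0$. For $t<y^\circ$, each of $\theta_\pm(t)$ equals $k'(\beta(t))/(z+\tau)$ for some maximizer $z$, by the rule for differentiating a maximum of affine functions. Thus (5) implies
$$\theta_\pm(t)<\bar\theta\qquad\text{whenever }0<u(a)\le J(y). \tag{7}$$
Where $u(a)\le J(y)$, we have $\Phi_y=I(y)+\Psi_y$, with
$$\Psi_y(a)=c(a)+(1-a)\psi(t),\qquad \Psi'_{y,\pm}(a)=c'(a)-\psi(t)-(1-a)u'(a)\theta_\pm(t). \tag{8}$$
Finally, define $e(y)$ by $c'(e(y))=\min\{k(\alpha(y)),c'(1)\}$. This is the efficient effort at audit probability $\alpha(y)$.

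**Lemma 4.**

- *(a) $\Phi_y$ is strictly decreasing on $\{a\le e(y):u(a)\le I(y)\}$. It is strictly increasing on $\{a\ge e(y):u(a)\ge J(y)\}$.*
- *(b) $\Phi_y$ is strictly decreasing on any interval where $w'(a)<k(P_y(a))$. In particular, if $\alpha(y)\ge p_0>0$, all minimizers exceed a positive bound independent of $y$ and $\lambda$.*

*Proof.* For $a<a'$ in the first set, $P_y(a)\ge P_y(a')\ge\alpha(y)$. Hence
$$\Phi_y(a)-\Phi_y(a')\ge(a'-a)k(\alpha(y))-[c(a')-c(a)]>0.$$
On the second set, $P_y=\alpha(y)$ and $c(a)-ak(\alpha(y))$ is strictly increasing. This proves (a).

For (b), the one-sided derivatives of $\Phi_y$ are at most $w'(a)-k(P_y(a))$. Near zero, $w'<k(p_0)$ and $c'<\tau$. ∎

### A.2 Proof of Theorem 1

**Step 1: necessity in part 1.** Let $m$ be tight, take $\mu$ from Lemma 2, and let $n\in T(\mu)$. Then $\Pi_n\ge\Pi_m$ and $\lambda_n\ge\mu\ge\lambda_m$. Tightness forces equalities. So $\lambda_m=\mu$, $m\in T(\mu)$, and every $n\in T(\mu)$ has loss function $\mu$.

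**Step 2: sufficiency in part 1.** Suppose every member of $T(\lambda)$ has loss function $\lambda$. By Lemma 2, it suffices to show that $\mu=\lambda$ whenever $\mu\in\Lambda$, $\mu\ge\lambda$ and $V(\cdot,\mu)\ge V(\cdot,\lambda)$.

Fix $n\in T(\mu)$, and call $y$ *good* if $n(y)\in T(y,\lambda)$. The choice $n(y)$ deters deviations for $\lambda$ and earns at least $V(y,\lambda)$. So $y$ is good if $U_n(y)\ge y-\lambda(y)$, and in particular if $\mu(y)=\lambda(y)$.

All types up to $\underline y$ are good. If $\underline y<\bar y$, so are the types just above $\underline y$. Indeed, $\alpha$ is larger for $\mu$ than for $\lambda$, so Lemma 4(b) bounds their evidence rent away from zero, while $y-\lambda(y)\to0$.

Let $y^*$ be the supremum of the $y\le\bar y$ such that all types up to $y$ are good. The restriction of $n$ to types below $y^*$ extends to a member of $T(\lambda)$. Hence $\mu\le\lambda_n=\lambda$ below $y^*$. By continuity, $\mu=\lambda$ up to $y^*$, and $y^*$ is good.

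Suppose $y^*<\bar y$. Then $y^*>\underline y$, so $\lambda(y^*)<\min\{y^*,y^\circ\}$. Let $m'\in T(\lambda)$ equal $n$ up to $y^*$ and satisfy (3) above it. For $y^*<y\le x$, type $x$ loses at least $\min\{y,\lambda(y)+u(a)+p\tau\}$ by advancing $y$, where $(a,p)$ are the efforts at $y$. Since $p\ge\beta(t)$,
$$u(a)+p\tau\ge\frac{\tau}{\bar x+\tau}\,(y^\circ-\lambda(y)).$$
For $x$ near $y^*$, these losses exceed $\lambda(x)$ by a uniform margin. The infimum $\lambda_{m'}(x)=\lambda(x)$ is therefore determined by advances $y\le y^*$. Thus $\mu(x)\le\lambda_n(x)\le\lambda(x)$, and $x$ is good. This contradicts the definition of $y^*$.

So $y^*=\bar y$. Every solution at $\bar y$ has zero efforts and $r_\emptyset=\bar y-y^\circ$. Advancing $\bar y$ under $n$ thus costs $y^\circ$, and $\mu\le\lambda$ above $\bar y$ as well.

The remaining steps, and the proof of Theorem 2, apply to any $\lambda\in\Lambda$ and any $m\in T(\lambda)$ satisfying (3).

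**Step 3: parts 2 and 4.** For $y\ge\bar y$, we have $P_y\equiv0$, so both efforts vanish. For $y<\underline y$, $e_P=1$. Random audits therefore require $\underline y<\bar y$.

For $y<\bar y$, $P_y(0)>0$, so $e_A>0$ by Lemma 4(b). For $y<y^\circ$, $e_P\ge\alpha>0$. Now let $y\in[y^\circ,\bar y)$. At a positive effort with $t\ge y^\circ$, the left derivative of $\Phi_y$ is at least $c'(a)>0$. Hence every minimizer satisfies
$$0<u(a)<y^\circ-\lambda(y)\le I(y)=J(y). \tag{9}$$
These types are SuperHigh and have $e_P>0$. Above $\underline y$, $e_P<1$ because $\alpha,\beta<1$.

Since $J<I$ on $[\underline y,y^\circ)$, the five sets form a partition. The refunds in the table and part 4 follow from (3) and Lemma 3.

Profit equals $V$, which is increasing. To bound utility, fix $y'\in(\underline y,y^\circ)$. Use Lemma 4(b) below $y'$, and $U\ge I(y')$ above it.

**Step 4: part 3.** On $[\underline y,y^\circ]$, the effort $e(y)$ decreases continuously, and it vanishes only at $y^\circ$. So there are unique $y_2,y_3$ with
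$$I(y_2)=u(e(y_2)),\qquad J(y_3)=u(e(y_3)),\qquad \underline y<y_2<y_3<y^\circ.$$
Both $I-u(e)$ and $J-u(e)$ change sign from negative to positive at these points. Let $a$ be a minimizer at $y<\bar y$ with $a<\bar a(y)$.

If $y<y_2$, Lemma 4(a) gives $u(a)\ge I$. If $a\ge e(y)$, the left derivative would be $w'(a)-k(\alpha)\ge u'(a)>0$. So $a<e(y)$.

If $y_2\le y\le y_3$, Lemma 4(a) shows that $\Phi_y$ strictly decreases up to $e(y)$ and strictly increases afterwards. So $a=e(y)$.

If $y>y_3$, Lemma 4(a) gives $u(a)\le J$. With equality, $a>e(y)$ and $e_P=\alpha$. With strict inequality, $\Psi'_{y,+}(a)\ge0$ and $\theta_+(t)>0$, so (8) gives $c'(a)>k(e_P)$.

**Step 5: part 5.** SuperLow contains a right neighborhood of $\underline y$ by Lemma 4(b), and SuperHigh contains $[y^\circ,\bar y)$. Without corners, Middle is $(y_2,y_3)$, and $0<e(y)<1$ on its closure.

As $y\uparrow y_2$, the interval $[u^{-1}(I),e(y)]$ shrinks to $e(y_2)$. On it, $\Phi_y'=w'-k(\alpha)$ tends to $u'(e(y_2))>0$. So types just below $y_2$ are Low.

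As $y\downarrow y_3$, the interval $[e(y),u^{-1}(J)]$ shrinks to $e(y_3)$. On it, with $p=P_y(a)$,
$$\Psi'_{y,\pm}(a)\le c'(a)-k(p)-(1-a)u'(a)\frac{k'(p)}{\bar x+\tau}.$$
The right side has a negative limit. So types just above $y_3$ are High.

Finally, $\underline x+\tau\ge c'(1)$ gives $\bar a\equiv1$. The left derivative of $\Phi_y$ at one is at least $c'(1)-k(1)$. If this is positive, there are no corner types. ∎

### A.3 Proof of Theorem 2

**Step 1: audits.** Let $y<y'$ have efforts $(a,p)$ and $(a',p')$, with associated values $t$ and $t'$. Suppose $p'>p$. Then $p'>\alpha(y)\ge\alpha(y')$, so $0<u(a')<J(y')$ and $p'=\beta(t')>\beta(t)$. Hence $t'<t$, and
$$a'<a\le\bar a(y)\le\bar a(y').$$
Put $\theta=\theta_+(t')$ and
$$H(b)=c'(b)-k(p')-\theta(1-b)u'(b).$$
Raising $a'$ is feasible, so $H(a')\ge0$ by (8).

At any zero $b\in(0,1)$ of $H$,
$$\theta(1-b)\varepsilon(b)=1-\frac{k(p')}{c'(b)}<1.$$
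Also $\theta<\bar\theta$ by (7). Condition (M) thus gives $\theta B(b)<1$, so $H'(b)=c''(b)(1-\theta B(b))>0$. Since $H$ can cross zero only upward, $H(a)\ge0$.

The left derivative of $\Phi_y$ at $a$ is at least
$$c'(a)-k(p)-(1-a)u'(a)\theta_-(t)>H(a)\ge0,$$
because $k(p)<k(p')$ and $\theta_-(t)\le\theta$. This contradicts the optimality of $a$.

From now on, assume (W) and (C).

**Step 2: $\Psi_y$ is strictly quasiconvex on $\{a:u(a)\le J(y)\}$.** It suffices to exclude an interior local maximum $a_0$. Let $t_0=\lambda(y)+u(a_0)$ and $\theta=\theta_+(t_0)$. By convexity of $\psi$, the function
$$g(a)=c(a)+(1-a)\big[\psi(t_0)-\theta(u(a)-u(a_0))\big]$$
lies below $\Psi_y$ and touches it at $a_0$. So $a_0$ is a local maximum of $g$, and
$$0=g'(a_0)=c'(a_0)-\psi(t_0)-\theta(1-a_0)u'(a_0).$$
This is impossible if $\psi(t_0)=0$, since then $\theta=0$. Otherwise it gives $\theta(1-a_0)\varepsilon(a_0)<1$. By (7) and (C),
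$$g''(a_0)=c''(a_0)\big[1-\theta(B(a_0)-a_0)\big]>0,$$
a contradiction.

**Step 3: $\Phi_y$ is strictly quasiconvex.** For $y<y_2$, it strictly decreases until $u(a)=I$. Afterwards its derivative is $w'-k(\alpha)$. By (W), this derivative is strictly negative to the left of any point where it is nonpositive. For $y\in[y_2,y_3]$, use Lemma 4(a). For $y>y_3$, combine Step 2 with Lemma 4(a).

Thus $a^\circ$ is unique and $e_A=\min\{a^\circ,\bar a\}$. Berge's theorem gives continuity on $[\underline y,\bar x]$. Below $\underline y$, $\Phi_y$ does not depend on $y$.

**Step 4: the first three intervals.** Let $\hat a(y)$ be the minimizer of $w(a)-ak(\alpha(y))$ on $[0,1]$, which is unique by (W). On $[\underline y,y_2]$ it is continuous, positive, decreasing, and at most $e(y)$. Where it is below one, $w'(\hat a)=k(\alpha)$, so it is strictly decreasing there.

Let $y_1\in(\underline y,y_2]$ be the unique solution of $u(\hat a)=I$. On $[\underline y,y_2]$ we have $a^\circ=\max\{\hat a,u^{-1}(I)\}$. On $[y_2,y_3]$ we have $a^\circ=e$. This gives the first three monotonicity claims.

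**Step 5: the last two intervals.** Let $S$ be the set of $y\in[y_3,\bar y)$ with $u(a^\circ(y))<J(y)$. The argument in Step 3 of A.2 also applies to $a^\circ$. Hence $y^\circ\in S$, and on $S$ we have $a^\circ>0$ and $\psi(t)>0$.

Take $y\in S$ and $y'\in(y,\bar y)$, and put $a=a^\circ(y)$. If $a=1$, then $a^\circ(y')\le a$. If $a<1$, then $\lambda(y')>\lambda(y)$ and (8) give
$$\Psi'_{y',-}(a)>\Psi'_{y,+}(a)\ge0.$$
Since $u(a)<J(y')$, Step 3 yields $a^\circ(y')<a$. In both cases $y'\in S$.

The set $S$ is relatively open and excludes $y_3$. So $S=(y_4,\bar y)$ for some $y_4\in[y_3,y^\circ)$. On $[y_3,y_4]$, $u(a^\circ)=J$ is strictly increasing.

**Step 6: part 3.** Without corners, $e_A=a^\circ$. The five sets are then the stated intervals, and they are nondegenerate by Theorem 1(5). The claims about utility follow from $U=\max\{u,I\}$. On Middle, $r_P=(I-u(e))/\alpha$ increases from $0$ to $y+\tau$.

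Above $y_4$, (3) and $\phi^*=\max_x\{\lambda(x)-e_Px\}$ give
$$1-\frac{r_\emptyset}{y+\tau}=\frac{\lambda(y)+\tau+u(e_A)}{(y+\tau)(1-e_P)},\qquad y-r_\emptyset=\max_x\left\{x-\frac{I(x)}{1-e_P}\right\}.$$
Compare two types in this range. If the higher type has a lower $e_P$, the first formula shows that it has a higher $r_\emptyset$, because $e_A$ and $(\lambda(y)+\tau)/(y+\tau)$ decrease. Otherwise the second formula shows this. ∎

### A.4 Proof of Theorem 3

The set $\Lambda$ is compact by the Arzelà–Ascoli theorem. The map $\lambda\mapsto\int V(y,\lambda)\,dF$ is upper semicontinuous by Fatou's lemma. Call its maximizers *optimal loss functions*. Lemma 2 gives two facts.

- If $\lambda$ is an optimal loss function, every $m\in T(\lambda)$ is optimal.
- If $m$ is optimal, the associated $\mu\ge\lambda_m$ is an optimal loss function, and the last sentence of Lemma 2 applies at $F$-almost every type.

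In parts 1 and 2, (a) implies (b) and (c) by (2), the proof of Theorem 2, and the first fact. When $\underline y=\bar y$, the conclusions are immediate. For the converses, I use linear loss functions.

**Lemma 5.** *Let $\underline x=0$, $\tau<c'(1)$ and $\lambda(x)=sx$, where $0<s<1$.*

- *(a) Every $m\in T(\lambda)$ is tight and has loss function $\lambda$.*
- *(b) Fix $p^*\in(0,s)$, and replace $k(p)$ by $k(p)+N[p-p^*]_+^4$ with $N$ sufficiently large. Then for every $\delta>0$ there is a continuous positive density for which all optimal loss functions are within $\delta$ of $\lambda$.*

*Proof.* Put $\bar a=\bar a(0)<1$. At type zero, Lemma 1 forces $e_P=s$ and $r_\emptyset=0$. Advancing zero therefore costs type $x$ exactly $sx$. Part (a) follows from Theorem 1(1).

For (b), take $\mu\in\Lambda$ with right derivative $\sigma$ at zero. Then
$$V(0,\mu)=-K(\sigma),\qquad K(\sigma)=\min_{a\le\bar a}\{w(a)+(1-a)k(\sigma)\}.$$
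Also $V(\bar x,\mu)=\mu(\bar x)\le\sigma\bar x$, with equality only if $\mu$ is linear.

Let $s_0=(p^*+s)/2$. For large $N$,
$$k(s_0)>\max w',\qquad (1-\bar a)\big[k(s_0)-k(s)+k'(s)(s-s_0)\big]>w(\bar a).$$
Consider $G(\sigma)=(1-\bar a)k'(s)\sigma-K(\sigma)$. For $\sigma\ge s_0$, we have $K(\sigma)=w(\bar a)+(1-\bar a)k(\sigma)$, so $s$ is the unique maximizer of $G$ on this range. For $\sigma<s_0$,
$$G(\sigma)\le(1-\bar a)[k'(s)s_0-k(s_0)]<G(s).$$
Let $F_0$ put mass $f$ on zero and $1-f$ on $\bar x$, where $(1-f)\bar x=f(1-\bar a)k'(s)$. Then $\int V(y,\mu)\,dF_0\le fG(\sigma)$, with equality only for linear $\mu$. So $\lambda$ is the unique optimal loss function for $F_0$.

Take distributions $F_n$ with continuous positive densities, converging weakly to $F_0$. Let $\mu$ be a limit point of corresponding optimal loss functions $\mu_n$. The function $V$ is bounded and jointly upper semicontinuous, and $V(\cdot,\lambda)$ is continuous. Along the relevant subsequence,
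$$\int V(y,\mu)\,dF_0\ge\limsup\int V(y,\mu_n)\,dF_n\ge\lim\int V(y,\lambda)\,dF_n=\int V(y,\lambda)\,dF_0.$$
Hence $\mu=\lambda$, which proves (b). ∎

For any $y'>0$ and $y\ge y'$, we have $P_y(a)\le P_{y'}(0)<s$. Choosing $p^*$ between the last two numbers leaves the problems at types $y\ge y'$ unchanged, for $\lambda$ and for all nearby loss functions.

It therefore suffices to exhibit each failure at types bounded away from zero, for $\lambda$ and all nearby loss functions. Lemma 5(a) then refutes (b), and Lemma 5(b) refutes (c). For part 2(c), note that a continuous effort which is a minimizer almost everywhere is a minimizer everywhere, by the closed graph property.

All three constructions have $\underline x=0$. Write $Z=\bar x+\tau$, so that $\beta(t)=[s\bar x-t]_+/Z$.

**Step 1: $(1-a)\varepsilon$ is not decreasing.** Let $\rho(a)=1/((1-a)\varepsilon(a))$. Choose $0<a_1<a_2<1$ with $\rho(a_1)>\rho(a_2)$. Take
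$$\tau\in(c'(a_2),c'(1)),\qquad s=\tfrac12,\qquad \bar x=6u(a_2),\qquad k(p)=\kappa p^2/2.$$
The types $x_i=\bar x-2u(a_i)$ satisfy $x_1>x_2>y^\circ$ and $y^\circ-\lambda(x_i)=u(a_i)$.

By (9), a minimizer at $x_i$ has $0<a<a_i$ and $p=(u(a_i)-u(a))/Z$. Comparison with the effort $a_i$ gives $(1-a_i)k(p)\le c(a_i)$. So $p\to0$ and $a\to a_i$ as $\kappa\to\infty$. The first-order condition is
$$c'(a)-k(p)=(1-a)u'(a)\,\kappa p/Z.$$
It keeps $\kappa p$ bounded. Hence $k(p)\to0$ and $\kappa p/Z\to\rho(a_i)$.

For large $\kappa$, every optimal audit probability at $x_1$ thus exceeds every one at the lower type $x_2$. By the closed graph property, this persists for nearby types and loss functions.

**Step 2: $w$ is not strictly convex.** Choose $0<a_1<a_2<1$ with $w'(a_1)\ge w'(a_2)$. Take $\tau\in(c'(a_2),c'(1))$, $s=1/2$, $\bar x<u(a_1)$, and a quadratic $k$ with $k(1/4)>\max w'$.

At $y'=\bar x/4$ we have $\alpha(y')=1/3$. For all nearby loss functions, $\alpha(y')>1/4$, and Lemma 4(b) gives $e_A(y')=\bar a(y')>a_2$. Also $e_A(\bar x)=0$.

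A continuous effort would therefore equal $a_2$ at some type $x_2$, and $a_1$ at some later type $x_1$. At both types, $u(a_i)>I$ and the ceiling is slack. So $w'(a_i)=k(\alpha(x_i))>0$. Since $\alpha$ is strictly decreasing while positive, $w'(a_2)>w'(a_1)$. This is a contradiction.

**Step 3: $(1-a)^2\varepsilon$ is not decreasing.** By (2), there are $a_0\in(0,1)$ and $\theta$ with
$$0<\frac1{B(a_0)-a_0}<\theta<\frac1{(1-a_0)\varepsilon(a_0)}.$$
Then $\kappa=c'(a_0)-\theta(1-a_0)u'(a_0)$ is positive. Fix $q_0>\kappa/\theta$. Choose a smooth strictly convex $\chi$ on $[0,\infty)$ with
$$\chi(0)=\chi'(0)=0,\qquad \chi(q_0)=\kappa,\qquad \chi'(q_0)=\theta,\qquad \chi''(q_0)=0.$$
Put $L=q_0+u(a_0)$ and $\Gamma(a)=c(a)+(1-a)\chi(L-u(a))$. Then
$$\Gamma'(a_0)=0,\qquad \Gamma''(a_0)=c''(a_0)\big[1-\theta(B(a_0)-a_0)\big]<0.$$

Choose $a_2\in(a_0,1)$ with $u(a_2)<L$ and $\Gamma'<0$ on $(a_0,a_2]$. Choose $a_1<a_0$ so close that $\Gamma(a_1)<\Gamma(a_0)$ and $\Gamma>\Gamma(a_2)$ on $[a_1,a_0]$. Add a large multiple of $[q-L+u(a_1)]_+^4$ to $\chi(q)$. This leaves $\Gamma$ unchanged on $[a_1,a_2]$ and makes $\Gamma>\Gamma(a_2)$ on all of $[0,a_2)$.

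Now take $\tau\in(c'(a_2),c'(1))$, $\bar x=L/s$ and $k(p)=\chi(Zp)$. Consider types $y\in[u(a_0),u(a_2)]$. Their ceilings exceed $a_2$ by a margin independent of $s$. As $s\to0$,
$$Z\alpha(y)=Z\,\frac{L-y}{\bar x-y}\to L-y,\qquad I(y)\to y,\qquad J(y)\to y.$$
Hence $\Phi_y(a)$ converges uniformly to
$$\max\{y,u(a)\}+c(a)+(1-a)\chi\big(L-\min\{y,u(a)\}\big).$$
This limit equals $y+\Gamma(a)$ where $u(a)\le y$. It is strictly increasing where $u(a)\ge y$, because there $c'(a)>\kappa\ge\chi(L-y)$. The limit problem therefore has three properties:

- $a_1$ is strictly better than $a_0$ at every type in the range;
- at $y=u(a_0)$, all minimizers are below $a_0$;
- at $y=u(a_2)$, the only minimizer is $a_2$.

For small $s$, and then for loss functions near $sx$, effort must pass from below $a_0$ to above $a_0$ without ever equaling it. So it is discontinuous.

For part 3, take $\lambda(x)=sx$ with $s$ small. The type $u(a_0)$ is SuperHigh. At the type $u(a_2)$, minimizers are near $a_2$. In that neighborhood, $\Phi_y'$ is close to $\Gamma'(a_2)<0$ where $u(a)<J$, and $\Phi_y$ is strictly increasing where $u(a)\ge J$. So this higher type is High. ∎

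### A.5 Proof of Proposition 1

Let $\sigma$ be smooth and increasing, equal to zero on $(-\infty,0]$ and to one on $[1,\infty)$. Define $c$ by $c(0)=c'(0)=0$ and
$$c''(a)=\sum_{n\ge1}2^{-6n}\,\sigma\big(2^{5n}(a-2^{-n})\big).$$
The $n$th term rises between $b_n=2^{-n}$ and $b_n'=b_n+2^{-5n}$. There $c'''=O(2^{-n})$, so $c$ is thrice continuously differentiable. Since $c''$ is increasing and positive on $(0,1]$, (KP3) holds. Writing $\asymp$ for equality up to factors bounded away from zero and infinity,
$$c''(a)\asymp a^6,\qquad c'(a)\asymp u'(a)\asymp a^7,\qquad c''(b_n')=64\,c''(b_n).$$
Let $k(p)=\gamma p^2$ with $0<\gamma<c'(1)$. For $\tau\ge c'(1)$ there are no corner types.

**Step 1: audits do not decrease when $\underline y<\bar y$.** Suppose some selection of minimizers has decreasing audits on a dense subset $D$ of $(y^\circ,\bar y)$.

By (9), minimizers at these types minimize $\Psi_y$ on $[0,1]$. By (8), for $y<y'$ the difference $\Psi_{y'}-\Psi_y$ is increasing in $a$, strictly where $\lambda(y)+u(a)<y^\circ$. Hence every selection $a(y)$ is decreasing.

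Decreasing audits mean that $\lambda(y)+u(a(y))$ increases on $D$. For $y<y'$ in $D$, we obtain
$$0\le u(a(y))-u(a(y'))\le\lambda(y')-\lambda(y).$$
So $a$ extends to a continuous decreasing selection on $(y^\circ,\bar y)$, with decreasing audits. By (9), it is positive and tends to zero at $\bar y$. For large $n$, it therefore equals $b_n'$ and then $b_n$, at types tending to $\bar y$. The corresponding audit probabilities satisfy $p_n'\ge p_n$.

By (8) and Lemma 3(c), the first-order condition at $y$ is
$$c'(a)-k(p)=(1-a)u'(a)\frac{k'(p)}{\zeta+\tau}\qquad\text{for some }\zeta\in[y,\bar y].$$
As $y\to\bar y$, $p\to0$. Thus $k(p)/c'(a)\to1$ and $p\asymp a^{7/2}$. Subtracting the conditions at $b_n'$ and $b_n$, and using $p_n'\ge p_n$,
$$c'(b_n')-c'(b_n)\ge k'(p_n)\left[\frac{(1-b_n')u'(b_n')}{\zeta_n'+\tau}-\frac{(1-b_n)u'(b_n)}{\zeta_n+\tau}\right].$$
Here $\zeta_n,\zeta_n'\to\bar y$ and $u'(b_n')\ge64u'(b_n)$. The right side is therefore positive and of order $2^{-21n/2}$. The left side is $O(2^{-11n})$. This is a contradiction, and it proves the claim for tight mechanisms.

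**Step 2: optimal loss functions have $\underline y<\bar y$.** Suppose $\lambda(x)=\min\{x,y_0\}$.

If $y_0<\bar x$, replace $\lambda$ by $\min\{x,y_0+\eta(x-y_0)\}$. Profits below $y_0$ do not change. Types from $y_0$ on can be assigned $e_A=0$ and $e_P=\eta$. Expected profit rises by at least
$$\eta\int[y-y_0]_+\,dF-k(\eta),$$
which is positive for small $\eta$.

If $y_0=\bar x$, replace $y_0$ by $\bar x-\eta$. Profits below $\bar x-\eta$ do not change. Each type in $[\bar x-\eta,\bar x)$ yields at least $\min_a\{w(a)+(1-a)k(1)\}-\eta$ more, which is positive for small $\eta$. These types have positive mass, and $\bar x$ has none.

So every optimal loss function has $\underline y<\bar y$. An optimal mechanism selects minimizers for such a loss function at almost every type, hence on a dense set. Step 1 applies. ∎
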